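# Correcting Contextual Deletions at the Cost of Bit Flips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nanopore sequencers tend to lose the symbol that follows a long run. Chen, Milenkovic, Ribeiro and Sima model this by allowing one deletion after each run of length at least $k$. We improve their results in both of their regimes.

a) For $k=C\log n$ with $1/3<C<1$ and any number $t$ of deletions, constant or growing, we construct codes with redundancy $(1-C)t\log n+t\log\log n+O(t)$. Encoding and decoding take time polynomial in $n$, with degree independent of $t$. The redundancy is optimal to first order for $t=n^{o(1)}$, and optimal up to $O(t\log\log n)$ for polylogarithmic $t$. The previous efficient codes for general constant $t$ had at least eight times the leading term. The construction turns each contextual deletion into one bit flip in a string of length $O(kn/2^k)$. A converse reduction shows that, for every $t$, the optimal redundancy is governed by that of ordinary binary codes. For constant $t$ and every threshold, we also give efficient codes that attain the Gilbert–Varshamov bound.

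b) For every $k\ge2$ we determine the exact capacity of the extremal channel, in which every possible contextual deletion occurs.

## I. Introduction

A deletion is harder to correct than a substitution because it shifts every later symbol. For a constant number $t$ of substitutions, BCH codes meet the sphere-packing redundancy $t\log n$ to first order. For $t\ge2$ arbitrary deletions, the known constructions stay well above the corresponding bound.

Deletions in DNA-based storage are not arbitrary. Nanopore readouts lose symbols more often after long homopolymers [2]. Chen, Milenkovic, Ribeiro and Sima [1] introduced a combinatorial model of this effect and asked how much redundancy the extra structure saves. We show that, over a wide range of parameters, the structure removes the synchronization problem: a contextual deletion costs about as much as a bit flip in a much shorter string.

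### A. The Model

Strings are binary, logarithms have base 2, and $\bar c=1-c$. A *run* is a maximal block of equal bits. Given a threshold $k$, a run is *long* if its length is at least $k$. The following definitions are from [1].

**Definition 1.** A *site* of a string is the first bit of a run that immediately follows a long run. A set $\mathcal C\subseteq\{0,1\}^n$ is a *$(t,k)$-contextual deletion-correcting code* if no string can be obtained from two different codewords by deleting at most $t$ sites of each. Its redundancy is $n-\log|\mathcal C|$.

**Definition 2.** The *extremal contextual deletion channel* $\mathfrak D_k$ deletes all sites of its input. Its capacity is $\mathrm{Cap}_k=\lim_{n\to\infty}\frac1n\log|\mathfrak D_k(\{0,1\}^n)|$.

Let $r(n,t,k)$ be the least redundancy of a $(t,k)$-contextual deletion-correcting code. Let $\rho(m,t)$ be the least redundancy of a binary code of length $m$ and Hamming distance at least $2t+1$. Throughout,
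$$N=n/2^k,$$
which is roughly the number of sites of a typical string. Implied constants are absolute unless a subscript says otherwise.

### B. Our contributions

*a) Worst-case contextual deletions.* For constant $t$ and $k=C\log n$ with $0<C<1$, it is shown in [1] that
$$(1-C)t\log n-O(t\log\log n)\le r(n,t,k)\le(2+o(1))(1-C)t\log n .$$
The upper bound is non-constructive. For $C>1/2$, the efficient codes of [1] run in time $n^{O(t)}$, and their coefficient of $\log n$ is arbitrarily close to $2(1-C)$ for $t=1$, to $8(1-C)$ for $t=2$, and to $8(1-C)t$ for $t\ge3$. A second family works for all $C$ in time $\mathrm{poly}(n)$, with coefficient $18(1-C)t+O(1/C)$.

Our first result compares the problem with classical error correction, for every $t$.

**Theorem 1 (Redundancy bounds).** *For $3\le k\le\log n$ and $t\ge1$,*
$$\rho(\lfloor N/128\rfloor,t)-\log(2t+3)\ \le\ r(n,t,k)\ \le\ \rho(\lfloor 12kN\rfloor,t)+O\!\left(1+\frac{k^3n}{8^k}\right).$$
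*The lower bound holds for all $k\ge1$, and it implies $r(n,t,k)\ge t\log(N/t)-11t$.*

The error term in the upper bound is $O(1)$ when $k\ge\frac13\log n+\log\log n$. For smaller thresholds, including constant ones, it is $O(t)$ as soon as $t\ge k^3n/8^k$. In these ranges, every bound for binary codes, upper or lower, transfers to contextual deletions. With BCH codes the transfer is efficient.

**Theorem 2 (Efficient near-optimal codes).** *For $3\le k\le\log n$ and $t\ge1$, there is a $(t,k)$-contextual deletion-correcting code with redundancy at most*
$$\frac{k-1}{k-2}\,t\log(kN)+O\!\left(t+\frac{k^3n}{8^k}\right).$$
*Construction, encoding and decoding take time $\mathrm{poly}(n)$, with degree independent of $t$ and $k$. If $k\ge\frac13\log n+\log\log n$, the redundancy is at most*
$$t(\log n-k)+t\log\log n+O(t).$$

For $k=C\log n$ with $1/3<C<1$, these codes are therefore within $t\log(t\log n)+O(t)$ bits of the optimum.

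For constant $t$ and $C\le1/3$, our method does not reach the lower bound. There we make the non-constructive bound of [1] efficient, and reduce its error term to a constant. This answers the question in [1] about efficient codes for a wider range of $C$.

**Theorem 3 (Efficient codes for every threshold).** *Fix $t\ge1$. For $1\le k\le\log n$, there is a $(t,k)$-contextual deletion-correcting code with redundancy at most $2t(\log n-k)+O_t(1)$. Construction, encoding and decoding take time $n^{O(t)}$.*

*b) The extremal channel.* In [1], $\mathrm{Cap}_k$ is bounded from both sides using sets of forbidden patterns. We compute it exactly.

**Theorem 4 (Exact capacity).** *For every $k\ge2$, $\mathrm{Cap}_k=-\log z_k$, where $z_k$ is the smallest positive root of*
$$P_k(z)=1-2z+z^{k+1}-z^{2k-1}+2z^{2k}-z^{2k+2}-2z^{3k}+2z^{3k+1}.$$

| $k$ | lower bound in [1] | $\mathrm{Cap}_k$ | upper bound in [1] |
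|---|---|---|---|
| 2 | 0.7911962 | 0.794355 | 0.8128328 |
| 3 | 0.8929480 | 0.892999 | 0.8949465 |
| 4 | 0.9491365 | 0.949137 | 0.9493038 |

### C. Related work

*a) Arbitrary deletions.* Levenshtein [3] placed the optimal redundancy for $t$ deletions between $t\log n$ and $2t\log n$, up to lower-order terms. Gabrys, Singhvi and Yaakobi [4] attained $2t\log n+O_t(1)$ efficiently, and Theorem 3 is an adaptation of their method. For $t\ge2$, En Gad lowered the coefficient to $2t-1$, first existentially [5] and then efficiently [6]. His codes are better than those of Theorem 3 when $C<1/(2t)$.

*b) Context-dependent errors.* When errors never create or destroy runs, one can number the runs and protect their lengths by a classical code. This idea goes back to Levenshtein [7] and underlies the codes for sticky insertions and duplications in [8], [9]. Contextual deletions can destroy and merge long runs, and most of our work goes into dealing with this.

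The closest precedent is the second efficient family of [1], which turns a deletion into at most three substitutions over an alphabet of polynomial size. We also take two devices from [1]: encoding by ranking the strings accepted by an automaton, and storing the syndrome in a runlength-limited prefix. The splitting by weight in our lower bound follows Borden's comparison of asymmetric and symmetric codes [10]. Other models of context-dependent and nanopore errors are studied in [11], [12].

### D. Organization

Theorem 1 is proved in Section II, Theorems 2 and 3 in Section III, and Theorem 4 in Section IV.

## II. Bounds on the redundancy of contextual deletion-correcting codes

### A. Redundancy lower bound

Let $\mathcal C$ be a $(t,k)$-contextual deletion-correcting code, and put $m=\lfloor N/128\rfloor$. We may assume $m\ge1$.

Take a uniformly random infinite string. Its run lengths are independent, and each equals $j$ with probability $2^{-j}$. Group the first $2\lfloor n/8\rfloor$ runs into consecutive pairs, and toss a fair coin for each pair. Call a pair *active* if its first run is long and one of the following holds:

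- its second run has length 3;
- its second run has length 2 and its coin shows heads.

Pairs are active independently, with probability $2^{-k-1}$. In an active pair, the second run has length 2 or 3 with equal probability.

The expected number of active pairs is at least $8m$. By the Chernoff bound, there are fewer than $m$ with probability at most $e^{-m}\le2^{-m}$.

The paired runs have total length more than $n-m$ only if fewer than $n/4$ of the first $n-m$ positions end a run. Since $m\le n/256$, Hoeffding's inequality bounds the probability of this by $e^{-2n/25}\le2^{-m}$.

Write $2+z_1,\dots,2+z_m$ for the lengths of the second runs in the first $m$ active pairs. Condition on the first bit, the set of active pairs, and all other run lengths. Except with probability $2\cdot2^{-m}$, the conditioning has two properties:

- $z$ is defined and is uniform on $\{0,1\}^m$;
- for every value of $z$, the paired runs lie within the first $n$ positions.

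Let $x(z)$ be the resulting prefix of length $n$.

Suppose $z\ne z'$ have equal weight and Hamming distance at most $2t$. Then $x(z)\ne x(z')$, and these strings agree after the paired runs. In each of them, shorten the second run of every pair in which it is longer than in the other string. This deletes at most $t$ sites from each and gives the same result. So $x(z)$ and $x(z')$ are not both codewords.

Split $\{z:x(z)\in\mathcal C\}$ by weight modulo $2t+1$. Each class has minimum distance at least $2t+1$. Since $\rho(m,t)\le m$,
$$\frac{|\mathcal C|}{2^n}\le(2t+1)2^{-\rho(m,t)}+2\cdot2^{-m}\le(2t+3)2^{-\rho(m,t)} .$$
This is the lower bound of Theorem 1.

If $t\le m$, the Hamming bound gives $\rho(m,t)\ge t\log(m/t)\ge t\log(N/t)-8t$. Together with $\log(2t+3)\le3t$, this gives $r(n,t,k)\ge t\log(N/t)-11t$. If $t>m$, the right-hand side of that inequality is negative. ∎

### B. The structured set of strings

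For the rest of Section II, $k\ge3$. We cannot simply number the long runs, because one deletion turns $0^k1^k$ into $0^k1^{k-1}$, or $0^k10^k$ into $0^{2k}$. Instead we number groups of at most two long runs, using a notion of distance that deletions respect.

Let $A$ be a run with symbol $a$, and let $B$ be a later run. The *depth* of $B$ relative to $A$ is the number of copies of $a$ from the first bit of $A$ up to, but excluding, the first bit of $B$.

**Definition 3.** A string of length $n$ is *good* if:

- (G1) every run has length less than $3k$;
- (G2) whenever $A,B,B'$ are three runs of length at least $k-1$, occurring in this order, $B'$ has depth at least $6k$ relative to $A$;
- (G3) it has at most $4n/2^k$ long runs.

Let $\mathcal G_n$ be the set of good strings of length $n$.

**Lemma 1.** $\log|\mathcal G_n|\ge n-O(1+k^3n/8^k)$.

*Proof.* Put $n_0=\lfloor8^k/(2^{16}k^2)\rfloor$. If $n_0=0$, then $k^3n/8^k=\Omega(n)$, and it suffices that an alternating string is good.

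Otherwise, consider a uniformly random string of length $\nu\le n_0$. Its expected number of long runs is at most $\nu/2^k$, so (G3) fails with probability at most $1/4$. Condition (G1) fails with probability at most $2\nu/8^k$.

To bound the failure probability of (G2), fix the starting position of $A$. For each of $B$ and $B'$, fix its depth, which is below $6k$, and whether its symbol is that of $A$. There are at most $\nu(12k)^2$ choices.

A run of depth $j$ starts either at the $(j+1)$-st copy of $a$ or just after the $j$-th copy, according to its symbol. So the three starting positions are stopping times as we expose the string from left to right. Each start must be followed by $k-2$ repetitions of its bit, on three disjoint intervals. This has probability at most $2^{-3(k-2)}$.

Hence (G1) or (G2) fails with probability at most $(2+9216k^2)\nu/8^k<1/4$. At least half of the strings of length $\nu$ are therefore good. By symmetry, at least $2^{\nu-2}$ good strings have any prescribed first bit.

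Now write good blocks of length $n_0$, separated by alternating buffers of length $12k$, with the last block or buffer shortened to fit. Start each piece with the complement of the preceding bit. A full buffer contains $6k$ copies of each symbol, so the result is good. There are at most $n/n_0$ buffers, so we lose at most $2+(12k+2)n/n_0$ bits. ∎

We parse an arbitrary string as follows.

- The first long run is a *leader*.
- The later long runs of depth less than $3k$ relative to a leader are its *followers*.
- The first long run of depth at least $3k$ relative to a leader is the next leader.

A *segment* starts at the first bit of a leader and ends just before the next leader, or at the end of the string. The bits before the first leader form the *head*.

**Lemma 2.** *Let $x$ be good, and let $y$ be obtained by deleting any set of sites of $x$.*

1. *Each leader of $x$ has at most one follower. The two runs after a follower, if they exist, have length at most $k-2$.*
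2. *The string $y$ has the same head and the same number of segments as $x$. Its $i$-th segment is what remains of the $i$-th segment of $x$, and contains at most two long runs.*

*Proof.* Suppose a leader has a follower. By (G2), every run of length at least $k-1$ after that follower has depth at least $6k$ relative to the leader. By (G1), the two runs after the follower have depth less than $6k$. This proves part 1.

Deleting the site after a long run $R$ either shortens the next run, or removes it and merges $R$ with the run after it. Neither of these two runs is a leader. If $R$ is a follower, this follows from part 1. If $R$ is a leader, both runs have depth $|R|<3k$.

Consequently, the head is untouched, and the first bit of each leader of $x$ still starts a long run in $y$. A merged run always begins with a long run of $x$. So every other long run of $y$ arises from a follower of $x$.

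The site after a leader with symbol $a$ is a bit $\bar a$, so deleting it changes no depth relative to that leader. Thus a follower that is still a separate long run keeps its depth. If the leader has no follower in $x$, the next leader also keeps its depth. If it has one, the depth of the next leader was at least $6k$ and drops by at most one. Hence the parsing is preserved. ∎

### C. The hash function

We now assign $3k$ bits to each segment, so that each deletion flips exactly one of them and the flipped bits identify the deletions.

The *tail* of a segment is the part after its last long run. The main difficulty arises when a follower of length exactly $k$ is shortened. It then ceases to be long, and the tail jumps from $u$ to $c^{k-1}u$. The hashes of these two strings must be adjacent. We arrange this by using the successive bits of the run $c^{k-1}$ to correct one coordinate at a time.

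Let $e_0,\dots,e_{k-2}$ be the standard basis of $\mathbb F_2^{k-1}$, and set $e_{k-1}=0$. For strings $w$ without long runs, we define $\varphi(w)\in\mathbb F_2^{k-1}$ and $\pi(w)\in\{0,\dots,k-1\}$ by induction on the length. Both are zero on the empty string. Let $\tau_w$ be the permutation of $\{0,\dots,k-1\}$ that exchanges $0$ and $\pi(w)$ and fixes everything else.

A nonempty string without long runs has a unique form $c\,\bar c^{\,b}w$, where $0\le b\le k-1$ and $w$ is empty or starts with $c$. Define
$$\varphi(c\,\bar c^{\,b}w)=\varphi(w)+e_{\tau_w(b)}.\tag{1}$$
It also has a unique form $c^ju$, where $1\le j\le k-1$ and $u$ is empty or starts with $\bar c$. Define
$$\pi(c^ju)=\begin{cases}j-1,&\text{if $\varphi(c^ju)$ and $\varphi(u)$ differ in coordinate $j-1$,}\\ j,&\text{otherwise.}\end{cases}\tag{2}$$

**Lemma 3.** *Let $w=c^{k-1}u$, where $u$ has no long run and is empty or starts with $\bar c$. Then $\varphi(w)+e_{\pi(w)}=\varphi(u)$.*

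*Proof.* Put $g_j=\varphi(c^ju)$ for $1\le j\le k-1$, and $g_k=\varphi(w)+e_{\pi(w)}$. By (1) with $b=0$, we have $g_{j+1}=g_j+e_{\pi(c^ju)}$ for $1\le j\le k-1$.

By (2), this step makes coordinate $j-1$ agree with $\varphi(u)$ and changes no lower coordinate. By induction, $g_{j+1}$ agrees with $\varphi(u)$ in coordinates $0,\dots,j-1$. Taking $j=k-1$ gives $g_k=\varphi(u)$. ∎

Let $s$ be a segment with at most two long runs, and let $a$ be the symbol of its leader. Define $\psi(s)\in\mathbb F_2^{3k}$, with coordinates $0,\dots,3k-1$, as follows.

- Coordinates $0,\dots,k-2$ hold $\varphi$ of the tail of $s$.
- For $k\le j<3k$, coordinate $j$ is the parity of the number of bits $\bar a$ that lie strictly between the leader and the follower and are preceded in $s$ by exactly $j$ copies of $a$. These coordinates are zero if there is no follower.
- Coordinate $k-1$ makes the weight of $\psi(s)$ congruent to $|s|$ modulo 2.

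**Lemma 4.** *Let $s$ be a segment of a good string, and let $s'$ be obtained by deleting $d$ of its sites. Then $\psi(s)$ and $\psi(s')$ differ in exactly $d$ coordinates. Moreover, $s$ can be computed efficiently from $s'$ and $\psi(s)$.*

*Proof.* We have $d\le2$. If $d=2$, we delete the site after the follower first.

Each deletion changes the parity of the length. So a deletion that changes at most one coordinate other than $k-1$ flips exactly one coordinate of $\psi$. We call that coordinate its *label*. There are four kinds of deletion.

(a) *The site follows the last long run.* The tail is $c\,\bar c^{\,b}w$, and the long run has symbol $\bar c$. That run absorbs $\bar c^{\,b}$, and the tail becomes $w$. By (1), the label is $\tau_w(b)$.

(b) *The site follows the leader, and there is a follower not adjacent to the leader.* Let $\ell$ be the length of the leader, so $k\le\ell<3k$. The deleted bit is preceded by $\ell$ copies of $a$. The other bits $\bar a$ keep their counts, and the tail is unchanged. The label is $\ell$. This includes the case in which the leader and the follower merge.

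(c) *The site is the first bit of a follower of length greater than $k$.* Only coordinate $k-1$ changes, so the label is $k-1$.

(d) *The site is the first bit of a follower of length exactly $k$.* The tail changes from $u$ to $w=c^{k-1}u$. By Lemma 3, the label is $\pi(w)=\tau_w(0)$, which lies in $\{k-2,k-1\}$.

Consider a deletion of kind (a) after a follower. By Lemma 2, the next two runs have length at most $k-2$. If $b\ge1$, then $b\le k-2$ and $\tau_w(b)\in\{0,b\}$. If $b=0$, the label is $\pi(w)$, which is at most the length of the first run of $w$, or zero if $w$ is empty. Hence
$$\text{the label is at most }k-2,\text{ and it is at most }k-3\text{ if }b=0.\tag{3}$$

Suppose $d=2$. If the second deletion is of kind (b) or (c), its label is at least $k-1$. If it is of kind (d), the follower still has length $k$ after the first deletion, which forces $b=0$. In both cases, (3) shows that the two labels differ. This proves the first claim.

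For the second claim, let $\delta$ be the set of coordinates in which $\psi(s)$ and $\psi(s')$ differ. This is the set of labels. Let $w$ be the tail of $s'$. A deletion of known kind is undone as follows.

- For kind (a) with label $\lambda$, put $b=\tau_w(\lambda)$. Insert the opposite bit before the last $b$ bits of the last long run.
- For kind (b) with label $\ell$, insert $\bar a$ after the first $\ell$ bits.
- For kinds (c) and (d), insert $\bar a$ after the leader.

Kinds (b) and (c) leave the tail unchanged, so $w$ is also the correct tail when one of them follows a deletion of kind (a). It remains to determine the kinds.

*Case 1: $s'$ has two long runs.* Kind (d) did not occur. By (3), a label below $k-1$ is of kind (a), the label $k-1$ is of kind (c), and a larger label is of kind (b).

*Case 2: $s'$ has one long run, and $\delta$ has two elements below $k$.* A deletion of kind (a) with $b=0$ was followed by one of kind (d). Undo (d), and then insert the opposite bit after the restored follower.

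*Case 3: $s'$ has one long run, and $\delta$ has at most one element below $k$.* Kind (c) did not occur. A label at least $k$ is of kind (b). A label below $k$ is of kind (a), or it comes from a lone deletion of kind (d). In the latter situation the label is $\tau_w(0)$, and the rule for kind (a) gives $b=0$ and restores the correct bit. So these two possibilities need not be distinguished. ∎

Put $M=\lfloor12kN\rfloor$. Let $x$ be a good string of length at most $n$, or a string obtained from one by deleting sites. Define $\Psi(x)\in\mathbb F_2^M$ by concatenating the hashes of the segments of $x$ and padding with zeros. By (G3) and Lemma 2, there is enough room. Lemmas 2 and 4 give the following.

**Proposition 1.** *Let $x$ be good, and let $y$ be obtained by deleting $d$ sites of $x$. Then $\Psi(x)$ and $\Psi(y)$ have Hamming distance $d$, and $x$ can be computed from $y$ and $\Psi(x)$ in polynomial time.*

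### D. Redundancy upper bound

Let $\mathcal B\subseteq\mathbb F_2^M$ have distance at least $2t+1$ and redundancy $\rho(M,t)$. By averaging over translates, there is a vector $v$ for which
$$\mathcal C=\{x\in\mathcal G_n:\Psi(x)\in\mathcal B+v\}$$
has at least $|\mathcal G_n|\,2^{-\rho(M,t)}$ elements.

Given a received string $y$, decode $\Psi(y)$ in $\mathcal B+v$ to obtain $\Psi(x)$, and then recover $x$ by Proposition 1. Lemma 1 now gives the upper bound of Theorem 1. ∎

**Remark 1.** The constant $1/3$ comes from excluding three nearby long runs, of which a random string has about $n/8^k$, up to powers of $k$. Our parsing needs this exclusion. Successive rounds of contextual deletions reduce $1^k0^kw$ to $1^k0^k$ for every $w$, so a pair of long runs can approach the next leader and consume it.

## III. Efficient codes correcting contextual deletions

### A. Near-optimal codes for any number of deletions

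We prove Theorem 2. Put $\mu=\lceil\log(M+1)\rceil$. The binary BCH syndrome of a vector in $\mathbb F_2^M$ for $t$ errors can be written with $t\mu$ bits. From this syndrome and any vector within Hamming distance $t$, the original is recoverable in time polynomial in $M$ and $t$ [13]. Put
$$L=t\mu+\left\lceil\frac{t\mu}{k-2}\right\rceil,\qquad n'=n-L .$$
If $n'<1$, a code with one codeword satisfies the theorem, so assume $n'\ge1$.

*Encoding into the structured set.* Membership in $\mathcal G_{n'}$ can be checked by an automaton with $\mathrm{poly}(n)$ states. It stores:

- the symbol and length of the current run;
- the number of long runs seen so far;
- for each of the last two completed runs of length at least $k-1$, its symbol and the depth of the current run relative to it, capped at $6k$.

Counting accepted continuations by dynamic programming lets us rank and unrank $\mathcal G_{n'}$ in polynomial time [14]; see also [1, Appendix B]. We map a message of $\lfloor\log|\mathcal G_{n'}|\rfloor$ bits to the string $x\in\mathcal G_{n'}$ of that rank.

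*Adding the syndrome.* Cut the BCH syndrome of $\Psi(x)$ into $\lceil t\mu/(k-2)\rceil$ pieces of at most $k-2$ bits, and write them before $x$. After each piece, insert the complement of the next bit. This gives a prefix of length $L$ that has no long run and does not merge with the first run of $x$. The sites of the codeword are therefore exactly those of $x$.

*Decoding.* The first $L$ bits arrive intact and give the syndrome. Let $y$ be the rest of the received string. By Proposition 1, $\Psi(y)$ is within distance $t$ of $\Psi(x)$. BCH decoding gives $\Psi(x)$, Proposition 1 gives $x$, and ranking gives the message.

By Lemma 1, the redundancy is $L+O(1+k^3n/8^k)$. Since $\mu=\log(kN)+O(1)$, this is the first bound of Theorem 2.

If $k\ge\frac13\log n+\log\log n$, then $k^3n/8^k\le1$ and $\mu/(k-2)=O(1)$. Together with $k\le\log n$, this gives the second bound. ∎

### B. Codes for every threshold

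We prove Theorem 3 by the method of [4]. In place of the Gaussian elimination used there, we count by dynamic programming, which can also enforce the runlength conditions.

A *witness* is a tuple $(x,S,x',S')$ with the following properties: $x\ne x'$ are strings of length $n$; $S$ and $S'$ are sets of at most $t$ of their respective sites; and deleting these sets gives the same string.

*The number of witnesses.* Let $\omega(y)$ count the occurrences of $0^k$ and $1^k$ in $y$. As in [1], we undo deletions from left to right. Each bit is reinserted just after such an occurrence, and each reinsertion creates at most one more. So at most $(\omega(y)+t)^t$ pairs $(x,S)$ produce a given $y$.

For uniformly random $y$ of length at most $n$, we have $\omega(y)\le X_1+\dots+X_n$. Here $X_i=\max(\ell_i-k+1,0)$, and the $\ell_i$ are the independent run lengths of a random infinite extension of $y$. We have $\mathbb E X_i^p=O_p(2^{-k})$ for $p\ge1$.

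Expanding the power and using $N\ge1$ gives $\mathbb E(\omega(y)+t)^{2t}=O_t(N^{2t})$. Hence there are at most $2^{n+b-1}$ witnesses, for an integer $b=2t\log N+O_t(1)$.

*Counting under constraints.* Let $H\in\mathbb F_2^{b\times n}$. For fixed position sets $S,S'$, scan $x$ and $x'$ together and store:

- their current runs;
- the at most $t$ surviving bits of one string not yet matched with the other;
- both partial syndromes under $H$;
- the last position at which they differed.

There are $n^{O(t)}$ states and $n^{O(t)}$ choices of $S,S'$. So in time $n^{O(t)}$ we can count the witnesses with a prescribed prefix of $x$, prescribed syndromes, and a prescribed last differing position.

*Choosing the matrix.* Say that a witness *survives* if $Hx=Hx'$. For uniformly random $H$, the expected number of survivors is at most $2^{n-1}$.

Suppose the first $j$ columns are fixed. A witness whose strings differ after position $j$ survives with probability $2^{-b}$. The fate of every other witness is already determined. The conditional expectation is therefore computable. Choosing each column in turn to minimize it gives a matrix with at most $2^{n-1}$ survivors.

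*Encoding.* For a syndrome $\sigma$ and a prefix $p$, let $\Lambda(p)$ be the number of strings $x$ with prefix $p$ and $Hx=\sigma$, minus the number of surviving witnesses whose first string is such an $x$.

Summed over $\sigma$, the values at the empty prefix total at least $2^{n-1}$. So we can find $\sigma$ with $\Lambda(\text{empty})\ge2^{n-b-1}$. We also have $\Lambda(p)=\Lambda(p0)+\Lambda(p1)$.

To encode an integer $1\le m\le2^{n-b-1}$, start from the empty prefix and repeat the following step.

- If $m\le\Lambda(p0)$, append 0.
- Otherwise append 1, and subtract $\max(\Lambda(p0),0)$ from $m$.

The invariant $1\le m\le\Lambda(p)$ is preserved. At length $n$ we have $\Lambda(x)\le1$, so $m=\Lambda(x)=1$. Thus $Hx=\sigma$, and no surviving witness begins with $x$.

*Decoding.* List the $n^{O(t)}$ strings of length $n$ that could have produced the received string. Only $x$ has syndrome $\sigma$. The message is one plus the sum of the amounts subtracted along $x$. The redundancy is at most $b+1$. ∎

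## IV. The capacity of the extremal contextual deletion channel

We prove Theorem 4 by counting outputs according to their cheapest preimages. Fix $k\ge2$. Let $\kappa(y)$ be the least number of long runs in an input with output $y$, and call $|y|+\kappa(y)$ the *weight* of $y$.

### A. Cheapest preimages

**Lemma 5.** *The value $\kappa(y)$ is computed by reading the run lengths of $y$ with a counter $d\in\mathbb Z\cup\{\pm\infty\}$. The counter starts at $+\infty$, and $\kappa(y)$ is the sum of the costs in the following table.*

| run length $\ell$ | new counter | cost |
|---|---|---|
| $\ell\le k-2$ | $+\infty$ | $0$ |
| $\ell=k-1$ | $d+1$ | $1$ if $d<0$, and $0$ otherwise |
| $\ell=k$ | $-\max(d,0)$ | $1$ |
| $\ell\ge k+1$ | $0$ | $1$ |

*Proof.* An input run vanishes exactly when it has length one and follows a long run. A vanished run is not long, so the run after it loses no bit. A vanished run at the end of the input may be dropped without changing the output or the number of long runs.

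Hence an output run of length $\ell$ comes from input runs of lengths $\ell_1,\dots,\ell_m$, separated by vanished runs, with
$$\ell_1,\dots,\ell_{m-1}\ge k,\qquad \ell_1+\dots+\ell_m=\ell+s .$$
Here $s=1$ if the preceding input run is long, and $s=0$ otherwise. The value of $s$ for the next output run is 1 exactly when $\ell_m\ge k$. Conversely, any such choices for the successive runs of $y$ define an input with output $y$.

There are three possibilities.

- If $\ell+s<k$, no long run is used, and the next $s$ is 0.
- If $\ell+s=k$, one long run is used, and the next $s$ is 1.
- If $\ell+s>k$, at least one long run is used. Exactly one suffices for either next value of $s$, by choosing the lengths $(\ell+s)$ or $(\ell+s-1,1)$.

Let $\kappa_0$ and $\kappa_1$ be the least numbers of long runs used so far with next value $s=0$ and $s=1$, respectively. Initially $(\kappa_0,\kappa_1)=(0,\infty)$. Put $\kappa=\min(\kappa_0,\kappa_1)$. In the four rows of the table, the pair becomes, respectively,
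$$(\kappa,\infty),\qquad(\kappa_0,\kappa_1+1),\qquad(\kappa_1+1,\kappa+1),\qquad(\kappa+1,\kappa+1).$$
The table records $d=\kappa_1-\kappa_0$ and the increase in $\kappa$. ∎

Let $a_n=|\mathfrak D_k(\{0,1\}^n)|$. Let $b_n$ be the number of run-length sequences of weight at most $n$, including the empty one.

**Lemma 6.** *The limits of $\frac1n\log a_n$ and $\frac1n\log b_n$ exist and are equal.*

*Proof.* Every long input run causes one deletion, unless it is the last run. So $a_n\le2b_{n+1}$ and $b_n\le1+a_1+\dots+a_n$.

Extend an input of length $j\le n$ to length $n$ by runs of length one. This extends its output by $n-j$ or $n-j-1$ bits. Therefore $a_j\le2a_n$, and $b_n\le1+2na_n$. It remains to show that the limit exists for $b_n$.

After a run of length $k+1$, both values of $s$ are available at the same cost. So joining two sequences by such a run adds at most $k+2$ to the sum of their weights. At least $b_n/(n+1)$ sequences of weight at most $n$ have the same number of runs. Joining $q$ of them gives
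$$b_{q(n+k+2)}\ge\big(b_n/(n+1)\big)^q .$$
Since $b_n$ is nondecreasing, letting $q\to\infty$ and then $n\to\infty$ shows that the lower limit is at least the upper limit. ∎

### B. The generating function

Let $f_d(z)$ count run-length sequences by total length plus total cost, with the counter started at $d$. Put $F=f_{+\infty}$ and $G=f_{-\infty}$. By Lemma 6, $\mathrm{Cap}_k=-\log R$, where $R$ is the radius of convergence of $F$.

Splitting off the first run and applying Lemma 5 gives
$$f_d=h+z^{k-1+[d<0]}f_{d+1}+z^{k+1}f_{-\max(d,0)},\qquad h=1+\frac{z-z^{k-1}}{1-z}F+\frac{z^{k+2}}{1-z}f_0,$$
where $[d<0]$ is an indicator. For $d=\pm\infty$ this reads
$$(1-z^{k-1})F=h+z^{k+1}G,\qquad(1-z^k)G=h+z^{k+1}f_0.\tag{4}$$

Subtracting these equations from those for finite $d$ gives, for $j\ge0$,
$$f_{-j}-G=z^{kj}(f_0-G),\qquad f_j-F=z^{k-1}(f_{j+1}-F)+z^{k+1}(f_{-j}-G).$$
Iterating the second identity as formal power series yields
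$$(1-z^{2k-1})(f_0-F)=z^{k+1}(f_0-G).\tag{5}$$

Eliminate $h$ from (4) and solve together with (5). With
$$Q=(1-z^{2k-1})(1-z^k)+z^{2k+1}(1-z^{k-1}),$$
we obtain
$$Qf_0=(1-z^k)(1-z^{2k-1}+z^{2k})F,$$
$$QG=\big[(1-z^{2k-1})(1-z^{k-1})+z^{2k}(1-z^k)\big]F.$$
Substituting these into the first equation of (4) gives
$$F(z)=\frac{(1-z)Q(z)}{P_k(z)}.$$

The numerator is positive on $(0,1)$. The denominator satisfies $P_k(0)=1$ and
$$P_k(z)=(1-2z+z^{k+1}-z^{2k+2})(1-z^{2k-1}-z^{3k})-z^{5k+2}.$$
The first factor changes sign on $(0,1)$, and $P_k$ is negative at its root. So $P_k$ has a smallest positive root $z_k<1$, and this root is the smallest positive pole of $F$.

The coefficients of $F$ are nonnegative, so Pringsheim's theorem gives $R=z_k$. This proves Theorem 4. ∎

## References

[1] Y.-P. Chen, O. Milenkovic, J. Ribeiro, and J. Sima, "Correcting contextual deletions in DNA nanopore readouts," arXiv:2602.05072, 2026.

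[2] S. M. H. T. Yazdi, R. Gabrys, and O. Milenkovic, "Portable and error-free DNA-based data storage," *Scientific Reports*, vol. 7, 5011, 2017.

[3] V. I. Levenshtein, "Binary codes capable of correcting deletions, insertions, and reversals," *Doklady Akademii Nauk*, vol. 163, no. 4, pp. 845–848, 1965.

[4] R. Gabrys, S. Singhvi, and E. Yaakobi, "Making every edit count: Efficient binary edit correction at the Gilbert–Varshamov bound," arXiv:2611.04023, 2026.

[5] E. En Gad, "Polynomially larger deletion codes by linear hashing of substring counts," arXiv:2609.19493, 2026.

[6] E. En Gad, "Explicit codes correcting $t$ edits with redundancy coefficient $2t-1$," arXiv:2612.29627, 2026.

[7] V. I. Levenshtein, "Binary codes capable of correcting spurious insertions and deletions of ones," *Problemy Peredachi Informatsii*, vol. 1, no. 1, 1965.

[8] H. Mahdavifar and A. Vardy, "Asymptotically optimal sticky-insertion-correcting codes with efficient encoding and decoding," in *Proc. IEEE ISIT*, 2017.

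[9] M. Kovačević and V. Y. F. Tan, "Asymptotically optimal codes correcting fixed-length duplication errors in DNA storage systems," *IEEE Communications Letters*, 2018; arXiv:1808.10328.

[10] J. M. Borden, *Bounds and Constructions for Codes Protecting Against Asymmetric Errors*, Ph.D. thesis, University of Illinois at Urbana-Champaign, 1981.

[11] R. Con and J. Ribeiro, "Channels with input-correlated synchronization errors," arXiv:2504.14087, 2025.

[12] H. Xie and Z. Chen, "First-order optimal codes for an adversarial nanopore channel," arXiv:2601.21236, 2026.

[13] F. J. MacWilliams and N. J. A. Sloane, *The Theory of Error-Correcting Codes*, North-Holland, 1977, Ch. 9.

[14] A. Goldberg and M. Sipser, "Compression and ranking," in *Proc. ACM STOC*, pp. 440–448, 1985.
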